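\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\range}{range}

\begin{document}
\title[An indecomposable unconditionally saturated space]{A short construction of an indecomposable and unconditionally saturated Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Argyros and Manoussakis: there is a reflexive Banach space which is saturated with unconditional basic sequences and on which every bounded operator is a strictly singular perturbation of a multiple of the identity. In particular, the space is indecomposable.
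\end{abstract}
\maketitle

\section{Introduction}
This note gives a short construction of an infinite dimensional real Banach space $X$ with three properties. Each infinite dimensional closed subspace of $X$ contains an unconditional basic sequence (Proposition~\ref{unc}), $X$ is reflexive (Proposition~\ref{refl}), and each bounded operator on $X$ equals $\lambda I+S$ for some scalar $\lambda$ and some strictly singular $S$ (Proposition~\ref{main}). The last property makes $X$ indecomposable, that is, not the direct sum of two infinite dimensional closed subspaces. By Gowers' dichotomy \cite{G}, the first is equivalent to the absence of hereditarily indecomposable (H.I.) subspaces. The existence of such a space is due to S.A.~Argyros and A.~Manoussakis \cite{AM}, whose space $X_{ius}$ answered a question of H.P.~Rosenthal. Related examples with further properties appear in \cite{AM2} and \cite{AT}. An unconditionally saturated space on which every operator is scalar-plus-compact is built in \cite{MPS}, but it is not reflexive. The recent reflexive scalar-plus-compact space of \cite{WZ} is H.I.

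As in \cite{AM}, we use a mixed Tsirelson norm \cite{S,AD} together with a coding in the manner of Maurey and Rosenthal \cite{MR} and of Gowers and Maurey \cite{GM}. The special functionals of \cite{AM} pair a freely chosen functional $h$ with a long average of the basis, whose coefficient is determined by the value of $h$ at a coded vector $x$. We keep this idea, and the plan of obtaining unconditionality by changing signs inside a norming functional. Our main change is to replace the average by a single coordinate, whose position carries the code. The terms of our special functionals thus have the form
\[
h-h(x)e_k^*.
\]

This shortens both halves of the proof. A change of signs along a block sequence now causes only a small $\ell_1$-error on each block, so unconditional saturation follows from a brief induction. Moreover, $h-h(x)e_k^*$ vanishes at $e_k+x$, while for an operator $T$ and well separated supports its value at $T(e_k+x)$ is
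\[
h(Tx-\lambda x),\qquad\text{where }\lambda=e_k^*(Te_k).
\]
If no $T-\lambda I$ is strictly singular, we can choose $x$ and $h$ after $k$ so that this value stays away from zero, and $T$ turns out to be unbounded. This one step replaces the two stages of \cite{AM}, which establish that $\operatorname{dist}(Te_n,\mathbb{R}e_n)\to0$ and that the quotient maps by subsequences of the basis are strictly singular. We neither use nor claim these facts for $X$, whose norm differs from that of $X_{ius}$.

We also need no auxiliary space and no basic inequality. Their place is taken by Lemma~\ref{upper}, which applies directly to block vectors the familiar device of expanding a functional to a fixed depth (compare the estimates for averages of the basis in \cite{ATo,MPS}). Lemmas~\ref{aver} and~\ref{exact} are versions of the $\ell_1$-averages and rapidly increasing sequences of \cite{S,GM}. Testing an operator on vectors that the special functionals annihilate goes back to \cite{GM}; see also \cite{AH}. Only textbook results are used without proof.

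\section{Construction of the space $X$}
We regard elements of $c_{00}$ both as vectors and as functionals, with $f(x)=\sum_kf(k)x(k)$, and write the unit vectors as $e_k$ or $e_k^*$ accordingly. Intervals are intervals of $\N$. The smallest interval containing $\supp x$ is $\range x$, and $Ex$ is the restriction of $x$ to $E$. For finite sets, $A<B$ means $\max A<\min B$, and $x<y$ means $\supp x<\supp y$. Zero terms are discarded from sums of successive functionals.

We take the following facts from \cite[Sections 1.a, 1.b, 2.c]{LT}. In a space with a basis, every infinite dimensional closed subspace contains an arbitrarily small perturbation of a normalized block sequence. The space is reflexive if the basis is shrinking and boundedly complete. The strictly singular operators form a linear space containing the compact ones, and $\lambda I+S$ is Fredholm of index zero if $\lambda\neq0$ and $S$ is strictly singular.

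Put $m_1=n_0=4$, and for $j\ge1$ put $m_{j+1}=m_j^2$ and $n_j=n_{j-1}^{2m_j}$. Then
\begin{equation}\label{par}
\sqrt{n_j}=n_{j-1}^{m_j}\ge4^{m_j}\ge16m_j^2\qquad\text{and}\qquad m_{2j}\ge j^2 .
\end{equation}
In particular $n_j^{\beta}/m_j\to\infty$ for every $\beta>0$. Let $\mathbf Q$ be the set of vectors in $c_{00}$ with rational coordinates. Fix a map $\pi:\N\to\N\times\mathbf Q$ that takes every value infinitely often.

\begin{definition}
Let $j$ be odd and $d=n_j/2$. A {\bf special sequence of order $j$} is a sequence $(k_1,x_1,\dots,k_d,x_d,k_{d+1})$, where $n_j\le k_1<\dots<k_{d+1}$ are integers and
\[
\supp x_i\subset(k_i,k_{i+1}),\qquad \pi(k_{i+1})=(k_i,x_i)\qquad(1\le i\le d).
\]
\end{definition}

\begin{lemma}\label{tree}
Let $(k_1,x_1,\dots,k_{d+1})$ and $(k'_1,x'_1,\dots,k'_{d+1})$ be special sequences of order $j$. Among the pairs $(i,l)$ with $i,l\le d$ and $k_i=k'_l$, at most one has $x_i\ne x'_l$.
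\end{lemma}
\begin{proof}
Let $(i_0,l_0)$ be the last such pair and $(i,l)$ an earlier one. Put $s=\min\{i_0-i,l_0-l\}$. Going back $s$ steps from $k_{i_0}=k'_{l_0}$ by means of $\pi$, we get $(k_{i_0-s},x_{i_0-s})=(k'_{l_0-s},x'_{l_0-s})$. By the choice of $s$, the common first entry is $k_i=k'_l$. Hence $i_0-s=i$, $l_0-s=l$ and $x_i=x'_l$.
\end{proof}

\textbf{The norming set.}
Let $\tau(t)=\max\{-1,\min\{t,1\}\}$; note that $\tau$ is odd. Set $K_0=\{ce_k^*:|c|\le1,\ k\in\N\}$. Let $K_1,K_2,\dots$ be the smallest subsets of $c_{00}$ which obey the following two rules, where $K=\bigcup_{j\ge0}K_j$.
\begin{enumerate}
\item[(a)] If $j\ge2$ is even, $0\le n\le n_j$ and $f_1<\dots<f_n$ belong to $K$, then $m_j^{-1}(f_1+\dots+f_n)\in K_j$.
\item[(b)] If $j$ is odd, $(k_1,x_1,\dots,k_{d+1})$ is a special sequence of order $j$, $E$ is an interval, and $h_i\in K_{2k_i}$ is supported in $(k_i,k_{i+1})$ for $i\le d$, then
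\[
\frac1{m_j}\,E\sum_{i=1}^d\bigl(h_i-\tau(h_i(x_i))\,e_{k_i}^*\bigr)\in K_j .
\]
\end{enumerate}
For $x\in c_{00}$ define
\[
|x|_j=\sup_{f\in K_j}f(x),\qquad \|x\|=\sup_{j\ge0}|x|_j .
\]
Thus $|x|_0=\|x\|_\infty$. The space $X$ is the completion of $(c_{00},\|\cdot\|)$.

Of the following properties, the first two are immediate by induction on the rules, and the third follows from (i) and (a).
\begin{enumerate}
\item[(i)] Each $K_j$ is symmetric and closed under restriction to intervals, and $\|f\|_\infty\le1$ for $f\in K$.
\item[(ii)] For $j\ge1$, each $f\in K_j$ is $m_j^{-1}$ times a sum of at most $n_j$ successive elements of $K$. Hence $|x|_j\le\|x\|_{\ell_1}/m_j$.
\item[(iii)] If $j\ge 2$ is even and $y_1<\dots<y_{n_j}$, then $|\sum_ly_l|_j\ge m_j^{-1}\sum_l\|y_l\|$.
\end{enumerate}
By (i), $(e_k)$ is a normalized bimonotone basis of $X$. It is boundedly complete, because by (iii) a block sequence with norms bounded away from zero cannot have bounded partial sums.

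\begin{remark}
The code determines the set $K_{2k_i}$ and the interval containing $h_i$, but does not depend on $h_i$. The truncation $\tau$ ensures that $h_i$ can be replaced by any other functional with these data, at the cost of altering the single coordinate $k_i$. When $\|x_i\|\le1$ the truncation has no effect, and the $i$th term in (b) vanishes at $e_{k_i}+x_i$.
\end{remark}

\section{The space $X$ is saturated with unconditional sequences}
The result of this section is the following.

\begin{proposition}\label{unc}
A normalized block sequence $(z_l)$ with $\sum_l\|z_l\|_\infty\le\varepsilon$ is $(1+2\varepsilon)$-unconditional. Every infinite dimensional closed subspace of $X$ contains an unconditional basic sequence.
\end{proposition}

The idea is to carry a change of signs over to the norming functionals. At each application of (a) or (b), at most two terms cross the boundary of a given block, and the factor $1/m_j$ keeps the resulting errors from accumulating.

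\begin{lemma}\label{signs}
Let $J_1<J_2<\cdots$ be a partition of $\N$ into finite intervals, let $\varepsilon_l=\pm1$, and put $Df=\sum_l\varepsilon_lJ_lf$. For every $j\ge0$ and $f\in K_j$ there is $\tilde f\in K_j$, supported in $\range f$, such that
\[
\|J_l(\tilde f-Df)\|_{\ell_1}\le2\qquad\text{for all }l,
\]
and $\tilde f=Df$ if $f$ is supported in a single $J_l$.
\end{lemma}
\begin{proof}
If $f$ is supported in a single $J_l$, take $\tilde f=Df=\pm f$. This covers $K_0$. For the other functionals we use induction on the rules. Say that an interval \emph{crosses} $J_l$ if it meets $J_l$ and is not contained in it. In a family of disjoint intervals, at most two cross $J_l$.

If $f=m_j^{-1}\sum_if_i$ comes from (a), put $\tilde f=m_j^{-1}\sum_i\tilde f_i\in K_j$. Only the $f_i$ whose ranges cross $J_l$ contribute to $J_l(\tilde f-Df)$, so its $\ell_1$-norm is at most $4/m_j\le2$.

Suppose that $f$ comes from (b). We may assume $E=\range f$. Define $\tilde f\in K_j$ by (b), with the same special sequence and the same $E$, and with $\tilde h_i$ in place of $h_i$. The $i$th terms of both sums are supported in $[k_i,k_{i+1})$. If this interval lies in $J_l$, then $\tilde h_i=\varepsilon_lh_i$; since $\tau$ is odd, the whole term is multiplied by $\varepsilon_l$ and causes no error. If the interval crosses $J_l$, the error on $J_l$ is at most $2$ from $\tilde h_i-Dh_i$ and at most $2$ from the coordinate $k_i$. Hence $\|J_l(\tilde f-Df)\|_{\ell_1}\le8/m_j\le2$.
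\end{proof}

\begin{proof}[Proof of Proposition~\ref{unc}]
Choose the partition so that $\supp z_l\subset J_l$, and fix signs $\varepsilon_l$. Let $z=\sum_la_lz_l$ be a finite sum. By bimonotonicity $|a_l|\le\|z\|$. For every $f\in K$,
\[
f\Bigl(\sum_l\varepsilon_la_lz_l\Bigr)=(Df)(z)\le\tilde f(z)+2\sum_l|a_l|\,\|z_l\|_\infty\le(1+2\varepsilon)\|z\|.
\]
This proves the first assertion.

For even $j$, a sum of $n_j$ successive normalized blocks has supremum norm at most $1$ and, by (iii), norm at least $n_j/m_j$. So every block subspace contains a normalized block sequence with summable supremum norms. Since every infinite dimensional closed subspace contains an isomorphic copy of a block subspace, the second assertion follows.
\end{proof}

\section{The space $X$ has few operators and is indecomposable}
We first find, in every block subspace, vectors on which all the seminorms $|\cdot|_i$ but a prescribed one are small. This gives reflexivity. We then place such vectors along a special sequence to determine the operators on $X$.

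\medskip
\textbf{Upper estimates and exact vectors.}
For a block sequence $(y_l)$ and a finite set $I$, write $y_I=\sum_{l\in I}y_l$. Given a finite interval $I$ and $g\in K$, let
\[
I(g)=\{l\in I:\supp y_l\subset\range g\}.
\]
This is an interval, and successive functionals give disjoint intervals. At most two further $y_l$ with $l\in I$ meet $\range g$. Hence
\begin{equation}\label{cut}
|g(y_I)|\le|g(y_{I(g)})|+2\max_{l\in I}\|y_l\|.
\end{equation}

\begin{lemma}\label{aver}
For every normalized block sequence $(z_s)$ there are finite intervals $I_1<I_2<\cdots$ such that the vectors $y_l=z_{I_l}/\|z_{I_l}\|$ satisfy
\begin{equation}\label{av}
|y_l|_i\le3/m_i\qquad\text{for }1\le i\le l.
\end{equation}
\end{lemma}
\begin{proof}
Since we can pass to tails of $(z_s)$, it suffices to find one interval for a given $l$. Put $N=n_l$. Choose $0<\alpha<1$ with $N^{1-\alpha}\le2$, and then an even $j$ with $n_j^{1-\alpha}/m_j\ge2N$. Among the nonempty subintervals of $[1,n_j]$, let $I$ maximize $\|z_I\|/(\#I)^\alpha$, and call the maximum $M$. Applying (iii) to the whole of $[1,n_j]$ shows that $M\ge2N$. Hence $\|z_I\|\ge2N$.

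Let $f\in K_i$ with $1\le i\le l$. By (ii), $m_if$ is a sum of at most $N$ successive $g_t\in K$. By \eqref{cut} and H\"older's inequality,
\[
m_if(z_I)\le M\sum_t(\#I(g_t))^\alpha+2N\le MN^{1-\alpha}(\#I)^\alpha+2N\le3\|z_I\|.\qedhere
\]
\end{proof}

Note that \eqref{av} is inherited by subsequences. The next lemma reduces upper estimates for $K_1,\dots,K_{j-1}$ to estimates for the remaining functionals.

\begin{lemma}\label{upper}
Let $j\ge1$ and $\theta>0$. Let $y_1<\dots<y_n$ have norms at most $2$, where $n\le n_j$. Suppose that for every interval $I\subset[1,n]$,
\[
|y_I|_r\le5+\theta\,\#I\qquad\text{if }r=0\text{ or }r\ge j .
\]
Then $y=y_1+\dots+y_n$ satisfies
\[
|y|_i\le n_j\Bigl(\frac{\theta}{m_i}+\frac1{m_j^2}\Bigr)\qquad\text{for }1\le i<j.
\]
\end{lemma}
\begin{proof}
Call $g\in K$ \emph{terminal} if $g\in K_r$ for some $r$ with $r=0$ or $r\ge j$. Let $f\in K_i$ with $1\le i<j$. Expand $f$ by (ii), then expand each resulting functional that is not terminal, and continue for $m_j$ rounds in all. Each expansion replaces a term by at most $n_{j-1}$ terms and divides its coefficient by at least $4$. By \eqref{par} we arrive at
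\[
f=\sum_{t=1}^Lc_tg_t,\qquad L\le\sqrt{n_j},\qquad 0<c_t\le1/m_i,
\]
where $g_1<\dots<g_L$ belong to $K$, and $c_t\le4^{-m_j}$ unless $g_t$ is terminal.

Put $I=[1,n]$ and $s_t=\#I(g_t)$, so that $\sum_ts_t\le n_j$. By \eqref{cut}, $c_t|g_t(y)|$ is at most $9+\theta s_t/m_i$ if $g_t$ is terminal, and at most $4+2\cdot4^{-m_j}s_t$ otherwise. Summing and using \eqref{par}, we get
\[
|f(y)|\le9\sqrt{n_j}+n_j\Bigl(\frac\theta{m_i}+\frac2{4^{m_j}}\Bigr)
\le n_j\Bigl(\frac\theta{m_i}+\frac{11}{4^{m_j}}\Bigr)
\le n_j\Bigl(\frac\theta{m_i}+\frac1{m_j^2}\Bigr).\qedhere
\]
\end{proof}

\begin{definition}\label{defexact}
Let $j\ge1$. A vector $x\in c_{00}$ is {\bf $j$-exact} if $\|x\|\le1$, $\|x\|_\infty\le1/m_j$, and
\[
|x|_i\le1/m_{\min\{i,j\}}\qquad\text{for all }i\ge1\text{ with }i\ne j.
\]
\end{definition}

\begin{lemma}\label{exact}
Let $(y_l)$ be a normalized block sequence satisfying \eqref{av}. For every $j\ge1$ there is a set $F$ with $\#F=n_j$ such that $\frac{m_j}{4n_j}y_F$ is $j$-exact.
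\end{lemma}
\begin{proof}
By (ii) we can choose $l_1<l_2<\cdots$ so that $|y_{l_s}|_i\le1/m_{j+1}$ whenever $i>l_{s+1}$. Put $w_s=y_{l_s}$. Together with \eqref{av}, this gives $|w_s|_i\le3/m_{\min\{i,j+1\}}$ for $i\ge1$, unless $l_s<i\le l_{s+1}$. For each $i$ there is at most one such exceptional $s$. Hence, for every finite interval $I$,
\[
|w_I|_0\le1,\qquad |w_I|_j\le1+\frac{3\#I}{m_j},\qquad |w_I|_i\le1+\frac{3\#I}{m_j^2}\quad(i>j).
\]
So Lemma~\ref{upper} applies to $w_1,\dots,w_{n_j}$ with $\theta=3/m_j$. Let $z=\frac{m_j}{n_j}(w_1+\dots+w_{n_j})$. The lemma gives $|z|_i\le3/m_i+1/m_j\le4/m_i$ for $1\le i<j$. Since $m_j/n_j\le1/m_j$, the displayed estimates give $|z|_0\le1/m_j$, $|z|_j\le4$, and $|z|_i\le4/m_j$ for $i>j$. Thus $z/4$ is $j$-exact.
\end{proof}

\begin{proposition}\label{refl}
$X$ is a reflexive space.
\end{proposition}
\begin{proof}
It remains to see that the basis is shrinking. If it is not, there are $x^*\in X^*$, $\varepsilon>0$ and a normalized block sequence $(z_s)$ with $x^*(z_s)\ge\varepsilon$ for all $s$. The vectors of Lemma~\ref{aver} satisfy $x^*(y_l)\ge\varepsilon$, because $\|z_I\|\le\#I$. For each $j$, Lemma~\ref{exact} then gives a vector $x$ with $\|x\|\le1$ and $x^*(x)\ge\varepsilon m_j/4$. This is impossible for large $j$.
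\end{proof}

\medskip
\textbf{The operators on $X$.}
We need one estimate for special sequences. Its proof is given at the end of the section.

\begin{lemma}\label{special}
Let $(k_1,x_1,\dots,k_{d+1})$ be a special sequence of order $j$ in which each $x_i$ is $2k_i$-exact. Then
\[
\Bigl\|\sum_{i=1}^d(e_{k_i}+x_i)\Bigr\|\le\frac{2n_j}{m_j^2}.
\]
\end{lemma}

The following reduction is standard; it is used, for instance, in \cite{GM2}.

\begin{lemma}\label{finite}
For every bounded operator $T$ on $X$ there is a compact operator $R$ such that each row and each column of the matrix of $T-R$ is finitely supported.
\end{lemma}
\begin{proof}
By Proposition~\ref{refl}, $(e_k^*)$ is a basis of $X^*$. Choose $p_k\ge k$ so that the restrictions $v_k$ of $Te_k$ and $v_k^*$ of $T^*e_k^*$ to $(p_k,\infty)$ have norms at most $2^{-k}$. Then $Rx=\sum_k\bigl(e_k^*(x)v_k+v_k^*(x)e_k\bigr)$ defines a compact operator. The conditions $k>p_l$ and $l>p_k$ exclude each other, and under either of them $e_k^*(Re_l)=e_k^*(Te_l)$.
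\end{proof}

\begin{proposition}\label{main}
Every bounded operator $T$ on $X$ can be written as $\lambda I+S$, where $\lambda\in\mathbb R$ and $S$ is strictly singular.
\end{proposition}
\begin{proof}
By Lemma~\ref{finite} we may assume that the rows and columns of $T$ are finitely supported. Then $T$ maps $c_{00}$ into itself, and for every $p$ there is $q\ge p$ such that $\supp x\subset(q,\infty)$ implies $\supp Tx\subset(p,\infty)$. Suppose that $T-\lambda I$ is strictly singular for no $\lambda$.

\textit{Step 1. There is $\delta>0$ such that, whenever $|\lambda|\le\|T\|$, we have $\|Ty-\lambda y\|\ge\delta\|y\|$ for all $y$ in some block subspace $Y_\lambda$.}

Each $T-\lambda I$ is bounded below on some block subspace, say by $2\delta_\lambda>0$. On that subspace $T-\mu I$ is bounded below by $\delta_\lambda$ if $|\mu-\lambda|<\delta_\lambda$. Now use the compactness of $[-\|T\|,\|T\|]$.

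\textit{Step 2. Let $|\lambda|\le\|T\|$, let $r\ge2$ be even and let $p\in\N$. There are an $r$-exact $x\in\mathbf Q$ and $h\in K_r$ such that $x$, $Tx$ and $h$ are supported in $(p,\infty)$ and $h(Tx-\lambda x)>\delta/5$.}

Take $q$ as above. By Lemma~\ref{aver}, $Y_\lambda$ contains a normalized block sequence $(y_l)$ which is supported in $(q,\infty)$ and satisfies \eqref{av}. After passing to a subsequence, the vectors $Ty_l-\lambda y_l$ are successive. Their norms are at least $\delta$. So, by (iii), the $r$-exact vector $z=\frac{m_r}{4n_r}y_F$ of Lemma~\ref{exact} satisfies $|Tz-\lambda z|_r\ge\delta/4$.

All the bounds that define $r$-exactness are at least $1/m_r$. Hence any $x\in\mathbf Q$ with $\supp x\subset\supp z$ which is close enough to $\frac9{10}z$ is $r$-exact and satisfies $|Tx-\lambda x|_r>\delta/5$. Choose $h\in K_r$ witnessing this inequality, and restrict it to $(p,\infty)$.

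\textit{Step 3. The contradiction.}

Fix an odd $j$, and put $d=n_j/2$ and $k_1=n_j$. Given $k_i$ with $i\le d$, set
\[
\lambda_i=e_{k_i}^*(Te_{k_i}),\qquad A_i=\{k_i\}\cup\supp Te_{k_i}.
\]
Step 2, with $\lambda=\lambda_i$, $r=2k_i$ and $p=\max A_i$, provides $x_i$ and $h_i$. Let
\[
B_i=\supp x_i\cup\supp Tx_i\cup\supp h_i .
\]
Among the infinitely many $k$ with $\pi(k)=(k_i,x_i)$, choose $k_{i+1}$ so large that $e_{k_{i+1}}$ and $Te_{k_{i+1}}$ are supported after $B_i$.

This yields a special sequence of order $j$, with $A_1<B_1<\dots<A_d<B_d$. Put
\[
u=\sum_{i=1}^d(e_{k_i}+x_i),\qquad f=\frac1{m_j}\sum_{i=1}^d\bigl(h_i-h_i(x_i)e_{k_i}^*\bigr).
\]
Since $|h_i(x_i)|\le\|x_i\|\le1$, we have $f\in K_j$. The separation of the supports gives $h_i(Tu)=h_i(Tx_i)$ and $e_{k_i}^*(Tu)=\lambda_i$. Therefore
\[
\|Tu\|\ge f(Tu)=\frac1{m_j}\sum_{i=1}^dh_i(Tx_i-\lambda_ix_i)>\frac{\delta n_j}{10m_j}.
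\]
By Lemma~\ref{special}, $\|u\|\le2n_j/m_j^2$. Thus $\|T\|\ge\delta m_j/20$ for every odd $j$, which is absurd.
\end{proof}

\begin{corollary}
The space $X$ is indecomposable, and every isomorphic embedding of $X$ into itself is onto.
\end{corollary}
\begin{proof}
Let $P=\lambda I+S$ be a projection, with $S$ strictly singular. Then $S$ acts as $1-\lambda$ on the range of $P$ and as $-\lambda$ on its kernel, so one of these spaces is finite dimensional. If $\lambda I+S$ is an isomorphic embedding, then $\lambda\neq0$. The embedding is therefore Fredholm of index zero, and hence onto.
\end{proof}

We finish with the postponed estimate.

\begin{proof}[Proof of Lemma~\ref{special}]
Put $u_i=e_{k_i}+x_i$ and $u=\sum_{i=1}^du_i$. The $u_i$ are successive and have norms at most $2$. We claim that for every interval $I\subset[1,d]$,
\begin{equation}\label{claim}
|u_I|_r\le5+\frac{2\#I}{m_j^2}\qquad\text{if }r=0\text{ or }r\ge j.
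\end{equation}
Granting this, $|u|_r\le5+n_j/m_j^2\le2n_j/m_j^2$ for these $r$. Lemma~\ref{upper}, with $\theta=2/m_j^2$, gives $|u|_r\le2n_j/m_j^2$ for $1\le r<j$ as well, and the lemma follows.

For $r=0$ the claim holds because $\|u_I\|_\infty\le1$.

Let $r>j$. Then $|e_{k_i}|_r\le1/m_{j+1}=1/m_j^2$. Since $2k_i>j$, exactness gives $|x_i|_r\le1/m_j^2$ unless $2k_i=r$. This exception occurs for at most one $i$, and then $|x_i|_r\le1$. So \eqref{claim} holds.

Finally let $r=j$ and $g\in K_j$. There is a special sequence $(k'_1,x'_1,\dots,k'_{d+1})$ of order $j$ such that
\[
g=\frac1{m_j}E\sum_{l=1}^d\phi_l,\qquad \phi_l=h_l-\tau(h_l(x'_l))e_{k'_l}^*,
\]
where $h_l\in K_{2k'_l}$ is supported in $(k'_l,k'_{l+1})$. As $\range g\subset E$, inequality \eqref{cut} yields
\[
|g(u_I)|\le4+\frac1{m_j}\sum_{i,l\le d}|\phi_l(u_i)| .
\]
All the $k_i$ and $k'_l$ are at least $n_j$, so $m_{2k_i}\ge n_j^2$ and $m_{2k'_l}\ge n_j^2$ by \eqref{par}. If $k_i\neq k'_l$, then (ii) and the exactness of $x_i$ give
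\[
|\phi_l(u_i)|\le|h_l(e_{k_i})|+|h_l(x_i)|+\|x_i\|_\infty\le3/n_j^2 .
\]
There are at most $n_j^2/4$ such pairs, so together they contribute at most $1$. If $k_i=k'_l$, then
\[
\phi_l(u_i)=h_l(x_i)-\tau(h_l(x'_l)).
\]
Since $|h_l(x_i)|\le1$, this is at most $2$ in modulus, and it vanishes when $x_i=x'_l$. By Lemma~\ref{tree}, these pairs together contribute at most $2$. Hence $|g(u_I)|\le4+3/m_j\le5$, which completes the proof of \eqref{claim}.
\end{proof}

\end{document}
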